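\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\aut}{aut}

\begin{document}
\title{Optimal constants in the Pendant Appearances Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
McDiarmid's Pendant Appearances Theorem says that, in a structured class of graphs, it is exponentially rare for the density of pendant copies of a given graph to be far from a certain value $\alpha$. Under a mild condition on components we find the exact exponential rate, which depends on the class only through its radius of convergence, and we prove a joint large deviation principle. For the upper tail, $\alpha$ ceases to be optimal beyond a threshold, and we find the correct constant and rate there in terms of iterated exponentials. We also give optimal rates under McDiarmid's weak hypotheses, and without the condition on components.
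\end{abstract}

\section{Introduction and statement of results}

Let $\cA$ be a class of labelled graphs, closed under isomorphism. Let $\cA_n$ consist of its members with vertex set $[n]$, and let $R_n$ be uniform on $\cA_n$. How many copies of a fixed connected graph hang from $R_n$ by a bridge, and exactly how unlikely is an unusual number of them? McDiarmid~\cite{McD} showed under general conditions that unusual numbers are exponentially rare. Our aim is to find the best constants in his theorem.

The results are stated in Sections~\ref{s.rate} to~\ref{s.weak}, and earlier work is discussed in Section~\ref{s.rel}. Section~\ref{s.pre} contains preliminaries, Sections~\ref{s.p1} to~\ref{s.p3} contain the proofs, and Section~\ref{s.con} lists the cases left open.

The \emph{radius of convergence} of $\cA$ is $\rho(\cA)=1/\limsup(|\cA_n|/n!)^{1/n}$. Throughout we write $\rho=\rho(\cA)$ and assume that $0<\rho<\infty$. If the upper limit is a limit, $\cA$ has a \emph{growth constant}.

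\subsection{The exact rate for pendant appearances}\label{s.rate}

Let $H$ be a rooted connected graph. A \emph{pendant appearance} (or just \emph{appearance}) of $H$ in $G$ is a vertex set $W$ which induces a copy of $H$ and is left by exactly one edge, the \emph{link}, incident with the root of the copy. We \emph{detach} the copy by deleting $W$, and \emph{attaching} is the reverse operation. We call $H$ \emph{attachable} or \emph{detachable} if $\cA$ is closed under the operation in question.

For $\delta>0$, call $H$ \emph{$\delta$-attachable} if some class $\cD\supseteq\cA$ with $\rho(\cD)=\rho$ contains, for all large $n$, every graph obtained from a graph in $\cA_n$ by attaching at most $\delta n$ copies simultaneously. Define \emph{$\delta$-detachable} likewise. \emph{Weakly} attachable or detachable means that this holds for some $\delta$.

Fix a non-empty set $\cH$ of non-isomorphic rooted connected graphs, each with $h$ vertices. We apply the terms above to $\cH$ by allowing copies of any of its members. Let $X(G)$ be the number of appearances of members of $\cH$ in $G$, and put
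\[ c=\sum_{H\in\cH}\frac1{\aut H},\qquad \alpha=c\rho^h,\qquad
\cA^{\le x}=\{G\in\cA:X(G)\le x\,v(G)\}, \]
with $\cA^{\ge x}$ defined similarly. Here $v(G)$ is the order of $G$, and automorphisms fix the root. An unrooted graph is covered by taking all its rootings.

For a single rooted graph, Theorem 1.1 of~\cite{McD} gives for each $0<\eps<1$ some $\nu>0$ such that $\rho(\cA^{\le(1-\eps)\alpha})\ge\rho+\nu$ under weak attachability, and $\rho(\cA^{\ge(1+\eps)\alpha})\ge\rho+\nu$ under weak detachability.

Call $\cA$ \emph{tame} if, for each $\eta>0$, its members $G$ with at least $\eta v(G)$ components form a class with infinite radius of convergence. Every bridge-addable class is tame, since the number of components of $R_n$ is then stochastically at most $1+\mathrm{Po}(1)$ \cite[Theorem 2.2]{MSW}. Also $\cA$ is tame if the components of its members form a class whose exponential generating function (egf) $C(z)$ is finite for some $z>0$, since $\sum_{k\ge\eta n}C(z)^k/k!$ is superexponentially small. This covers hereditary classes.

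For $0<x<1/h$ and $t\le x$ let
\[ \Phi(x,t)=x\log x-(x-t)\log(x-t)-t-t\log\big(\alpha(1-ht)\big),
\qquad I(x)=\sup_{t\le x}\Phi(x,t). \]
We shall see that if $\cH$ is attachable then necessarily $eh\alpha\le1$.

\begin{theorem}\label{t.rate}
Let $\cA$ be tame, let $eh\alpha\le1$ and let $0<x<1/h$.
\begin{description}
\item{(a)} If $\cH$ is attachable and $x<\alpha$, then $\rho(\cA^{\le x})\ge\rho e^{I(x)}$.
\item{(b)} If $\cH$ is detachable and $x>\alpha$, then $\rho(\cA^{\ge x})\ge\rho e^{I(x)}$.
\item{(c)} If $\cH$ is both attachable and detachable, then equality holds in (a) and (b). If also $\cA$ has a growth constant, then $R_n$ lies in the class concerned with probability $e^{-(I(x)+o(1))n}$.
\end{description}
\end{theorem}

Classes as in (c) exist for all $\cH$ and $\rho$ with $eh\alpha\le1$, so the best $\nu$ here is $\rho(e^{I(x)}-1)$. For small $\eps$,
\[ I\big((1\pm\eps)\alpha\big)=\frac{\eps^2\alpha}{2(1-2h\alpha)}+O(\eps^3). \]
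Part (c) applies, for example, to any connected graph in a proper addable minor-closed class, and to any connected planar graph when $\cA$ consists of the graphs embeddable in a given surface.

Part (c) extends to graphs $H_1,\dots,H_d$ of different orders, whose appearances may be nested. Let $\mathbf X(G)$ be the vector of their numbers of appearances. Let $m_{ij}$ be the number of appearances of $H_j$ in $H_i$ which avoid the root of $H_i$. For $\theta\in\mathbb R^d$ put
\[ P_\theta(z)=\sum_{i=1}^d(e^{\theta_i}-1)\exp\Big(\sum_jm_{ij}\theta_j\Big)\frac{z^{v(H_i)}}{\aut H_i}. \]

\begin{theorem}\label{t.joint}
Let $\cA$ be tame, and let the non-isomorphic rooted connected graphs $H_1,\dots,H_d$ each be attachable and detachable. Then $ze^{P_\theta(z)}=\rho$ has a least positive root $z(\theta)$. This root is analytic in $\theta$, and is the radius of convergence of
\[ \sum_n\sum_{G\in\cA_n}e^{\theta\cdot\mathbf X(G)}\,z^n/n!. \]
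If $\cA$ has a growth constant, then $\mathbf X(R_n)/n$ satisfies a large deviation principle with speed $n$ and rate function $\mathbf x\mapsto\sup_\theta\{\theta\cdot\mathbf x+\log(z(\theta)/\rho)\}$.
\end{theorem}

\subsection{Beyond the threshold}

Detachability is possible for every $\rho$. When $eh\alpha>1$, the constant $\alpha$ itself can be improved. Let
\[ \tau_0=0,\quad\tau_{j+1}=h\alpha e^{\tau_j},\qquad
\Omega=1+\sum_{j\ge1}\frac1{\tau_1\cdots\tau_j},\qquad
\alpha^*=\alpha\Big(1-\frac1\Omega\Big). \]
If $eh\alpha\le1$ then all $\tau_j\le1$, so $\alpha^*=\alpha$. If $eh\alpha>1$ then $\tau_{j+1}-\tau_j\ge\log(eh\alpha)>0$, so $\Omega<\infty$ and $\alpha^*<\alpha$. For instance, for leaves and $\rho=1$ we have $\alpha=1$, which says nothing, whereas $\alpha^*\approx0.582$.

To describe the rate, let $S_0(z,u)=0$ and $S_{k+1}(z,u)=cz^h(e^{hS_k(z,u)}+u-1)$. Define $\Lambda_k(\theta)$ by requiring that $z=\rho e^{-\Lambda_k(\theta)}$ solves
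\[ z\,e^{S_k(z,e^\theta)}=\rho\,e^{S_k(\rho,1)}, \]
and let $I_\infty(x)=\sup_{\theta\ge0}\{\theta x-\sup_k\Lambda_k(\theta)\}$.

\begin{theorem}\label{t.tower}
Let $\cA$ be tame, let $eh\alpha>1$ and let $\alpha^*<x<1/h$.
\begin{description}
\item{(a)} If $\cH$ is weakly detachable then $\rho(\cA^{\ge x})>\rho$.
\item{(b)} If $\cH$ is detachable then $\rho(\cA^{\ge x})\ge\rho e^{I_\infty(x)}$.
\end{description}
For every such $\cH$, $\rho$ and $x$, the constants $\alpha^*$ and $I_\infty(x)$ are best possible, even for classes of connected graphs from which $\cH$ is detachable.
\end{theorem}

\subsection{Weaker hypotheses}\label{s.weak}

Under the weak hypotheses the best rate depends on $\delta$. Let
\[ J^+_\delta(x)=\max_{0\le t\le\min(x,\delta)}\Phi(x,t),\qquad
J^-_\delta(x)=\sup\Big\{q+x\log(1-pe^{-hq})+t\log\frac{\alpha p}q\Big\}, \]
where the supremum is over all $0<p\le1$ and $q>0$ such that
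\begin{equation}\label{e.t}
t:=q+\frac{hxqp}{e^{hq}-p}\le\delta.
\end{equation}

\begin{theorem}\label{t.weak}
Let $\cA$ be tame and let $0<x<1/h$.
\begin{description}
\item{(a)} If $\cH$ is $\delta$-attachable and $x<\alpha$, then $\rho(\cA^{\le x})\ge\rho e^{J^-_\delta(x)}>\rho$.
\item{(b)} If $\cH$ is $\delta$-detachable and $x>\alpha$, then $\rho(\cA^{\ge x})\ge\rho e^{J^+_\delta(x)}>\rho$.
\end{description}
Whenever $\alpha$ and $x$ are at most $1/(eh)$, these bounds are attained, for every $\cH$ and $\delta$.
\end{theorem}

In this range the rates tend to $0$ with $\delta$. The statement in~\cite{McD} has $\nu$ depending only on $\rho$, $H$ and $\eps$, while the proof there lets it depend on $\delta$ too. Theorem~\ref{t.weak} shows that the extra dependence is necessary. Only the positivity of $\nu$ is used in the applications in~\cite{McD}.

Finally we drop tameness. Call two connected graphs \emph{equivalent} if one can be turned into the other by attaching and detaching members of $\cH$. Let $\cE_1,\dots,\cE_r$ be the equivalence classes containing a graph with at most $h$ vertices. (For leaves there is just one, the class of trees.) Let $E_i(z,u)$ be the egf of $\cE_i$ with weights $u^{X(G)}$, let $z_i(\theta)>0$ solve $E_i(z,e^\theta)=E_i(\rho,1)$, and put
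\[ I_*(x)=\sup_{\theta\in\mathbb R}\,\min_i\,\{\theta x+\log(z_i(\theta)/\rho)\}. \]

\begin{theorem}\label{t.wild}
Let $\cA$ be any class for which $\cH$ is attachable and detachable. Then the bounds in Theorem~\ref{t.rate} (a) and (b) hold with $I_*$ in place of $I$. For all $\cH$ and $\rho$ with $eh\alpha\le1$, some such class attains them for every $x$. Further, $0<I_*(x)<I(x)$ for $0<x<1/h$, $x\ne\alpha$.
\end{theorem}

In particular, tameness cannot be omitted from Theorem~\ref{t.rate}.

\subsection{Related work}\label{s.rel}

The first Pendant Appearances Theorem is due to McDiarmid, Steger and Welsh~\cite{MSW}. Our double-counting arguments refine theirs and those of~\cite{McD}.

The closest earlier result on rates is Theorem 4 of Gim\'enez and Noy~\cite{GN}. For planar graphs they bound both tails in terms of the solution of $xe^{(u-1)x^h/h!}=\rho$, which is in essence the equation of Theorem~\ref{t.joint} with $d=1$. Their proof, like those of the normal laws in~\cite{CFGMN,GNR}, rests on singularity analysis of the class. We need no such information, and each tail bound needs only a one-sided hypothesis. For large deviations of degrees in random trees see~\cite{BH}.

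The proof of Theorem~\ref{t.joint} combines the standard inclusion--exclusion for marked patterns~\cite{FS} with the composition idea of Bender, Canfield and Richmond~\cite{BCR}, which was developed further in~\cite{McD2}. Theorem~\ref{t.tower} is proved by a coupling on a variant of the Poisson weighted infinite tree~\cite{AS}. Other monotone couplings of Poisson trees appear in~\cite{LPS}.

\section{Preliminaries}\label{s.pre}

The \emph{mass} of a class of graphs of order $n$ is the number of its members on $[n]$, divided by $n!$.

\medskip\noindent\emph{Pinned graphs}\smallskip

A \emph{pinned} graph has one marked vertex, its \emph{pin}, in each component. A rooted connected graph is pinned at its root. An appearance is \emph{proper} if it contains no pin, and $X^\circ$ counts the proper appearances of members of $\cH$. Two appearances are \emph{compatible} if they are disjoint and the link of neither ends in the other.

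\begin{lemma}\label{l.lam}
Two proper appearances, of any graphs, are nested or compatible. If one is strictly contained in another, it avoids the root of the other. At most $2h$ appearances of order $h$ contain a given pin.
\end{lemma}
\begin{proof}
Contract all edges other than bridges, obtaining a forest rooted at the pins. A proper appearance corresponds to a non-root node together with its descendants. This gives the first two statements. In a component of order $m$, the complements of the appearances of order $h$ which contain the pin are proper appearances of order $m-h$, so they are disjoint. If there are two of them then $m<2h$, and the component has fewer than $2h$ bridges.
\end{proof}

A graph with $n$ vertices and $\kappa$ components has at most $(n/\kappa)^\kappa$ pinnings. This is at most $e^n$, and is $e^{o(n)}$ if $\kappa=o(n)$. If $\cA$ is tame, there is a function $\kappa_0(n)=o(n)$ such that the graphs in $\cA_n$ with more than $\kappa_0(n)$ components have superexponentially small mass. With Lemma~\ref{l.lam} this gives three facts about tame classes.

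\begin{description}
\item{(P1)} Let $\cB_n$ consist of the pinnings of graphs in $\cA_n$ with at most $\kappa_0(n)$ components and $X^\circ\le xn$, and let $b_n$ be its mass. If $b_n\rho^n\le e^{-Ln+o(n)}$ then $\rho(\cA^{\le x})\ge\rho e^L$. The same holds for $\cA^{\ge x}$, with the condition $X^\circ\ge xn-2h\kappa_0(n)$.
\item{(P2)} If $\rho(\cD)=\rho$, the pinnings of graphs in $\cD_m$ with at most $\kappa_0(n)$ components have mass at most $\rho^{-m}e^{o(n)}$, uniformly for $m=O(n)$. Note that attaching and detaching preserve the number of components.
\item{(P3)} In the series of Theorem~\ref{t.joint}, passing to pinned graphs and proper appearances changes the $n$th coefficient by a factor $e^{o(n)}$, up to a superexponentially small error.
\end{description}

\noindent\emph{Cores and bushes}\smallskip

Let $\cI$ be a finite non-empty set of rooted connected graphs, none of which has a proper appearance of a member of $\cI$. By Lemma~\ref{l.lam}, distinct proper appearances of members of $\cI$ in a pinned graph are compatible, so each survives the deletion of the other. By induction, however we delete such appearances until none remains, we remove the same vertex sets. Call these sets \emph{pieces}, and call what remains the \emph{core}. The \emph{children} of a piece, or of a core vertex, are the pieces attached to it.

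A \emph{bush} is a rooted connected graph whose core is just the root. A \emph{branch} is one whose core is in $\cI$. Each pinned graph consists of its core with a bush rooted at each vertex; this description is unique, and any choice of bushes may occur. A bush is a root with a set of branches attached, so the egf of bushes satisfies
\begin{equation}\label{e.T}
T(z)=ze^{Q(T(z))},\qquad\text{where } Q(y)=\sum_{J\in\cI}y^{v(J)}/\aut J.
\end{equation}

Except in the proof of Theorem~\ref{t.joint} we take $\cI=\cH$. Then $X^\circ$ counts the childless pieces, $Q(y)=cy^h$, and Lagrange inversion gives
\begin{equation}\label{e.lag}
[z^{n+hk}]\,T(z)^n=c^k\,n(n+hk)^{k-1}/k!.
\end{equation}
Thus $T$ has radius of convergence $(ehc)^{-1/h}$ and is finite there. Suppose that $\cH$ is attachable, and root bushes at the vertices of a fixed graph in $\cA_n$. Each graph of order $m$ arises at most $m^n$ times, so $\rho\le(ehc)^{-1/h}$. That is, $eh\alpha\le1$, as claimed earlier.

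\medskip\noindent\emph{Constructing classes}

\begin{lemma}\label{l.gad}
If $g$ is large and $1/(g-6)!\le w\le2^{g^2/4}$, there is a class of $2$-connected graphs of order $g$ with mass between $w/(4g)$ and $2w$.
\end{lemma}
\begin{proof}
The join of $K_2$ with any graph of order $g-2$ is $2$-connected, so the total mass available exceeds $2^{g^2/4}$. Each isomorphism type has mass at most $1$, which settles the case $w\ge1$. For $w<1$ take the least $i$ with $1/i!\le w$. The join of $K_2$ with the union of a path on $g-2-i\ge4$ vertices and $i$ isolated vertices has mass $1/(4\,i!)$.
\end{proof}

Take a class of bushes whose egf $B(z)$ is finite and positive at $\sigma$. For each large $g>2h$ choose $2$-connected graphs of order $g$ with mass $B(\sigma)^{-g}e^{o(g)}$, and root a bush from the class at each vertex. We call the result a \emph{standard class}. Its members are connected, its radius of convergence is $\sigma$, and $X$ counts just the proper appearances in the bushes. If $ehc\sigma^h\le1$ we may use all bushes. This gives a class $\cC^\sigma$ for which $\cH$ is attachable and detachable.

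\medskip\noindent\emph{Two lemmas on rates}\smallskip

Write $\Phi_\beta$ and $I_\beta$ when $\alpha$ is replaced by $\beta$. For $s>-1/h$ let
\[ x_\beta(s)=\frac{\beta e^{-hs}+s}{1+hs},\qquad u_\beta(s)=1+\frac{se^{hs}}\beta,
\qquad\text{so that}\quad\frac{u_\beta}{u_\beta'}=x_\beta. \]

\begin{lemma}\label{l.calc}
Let $0<\beta\le1/(eh)$ and $0<x<1/h$. There is a unique $s>-1/h$ with $x_\beta(s)=x$, and it has the sign of $x-\beta$. Putting $t=s/(1+hs)$ we have $t<x$ and
\[ I_\beta(x)=\Phi_\beta(x,t)=x\log u_\beta(s)-s. \]
In particular $I_\beta$ is continuous.
\end{lemma}
\begin{proof}
We have $(1+hs)^2x_\beta'(s)=1-h\beta e^{-hs}(2+hs)>0$, since $e^{-w}(2+w)<e$ for $w>-1$. Also $x_\beta(0)=\beta$, the limit of $x_\beta$ at $\infty$ is $1/h$, and its limit at $-1/h$ is $0$ or $-\infty$. This proves the first statement. For arbitrary $s$, at $t=s/(1+hs)<x$,
\[ \partial_t\Phi_\beta(x,t)=\log\big((x(1+hs)-s)e^{hs}/\beta\big), \]
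which has the sign of $x-x_\beta(s)$. When $x=x_\beta(s)$ we have $x-t=\beta e^{-hs}(1-ht)>0$. So this point gives the maximum, and substitution gives its value.
\end{proof}

\begin{lemma}\label{l.tilt}
Suppose that for each real $\theta$ the egf of $\cA$ with weights $e^{\theta X(G)}$ has radius of convergence $\rho e^{-\Lambda(\theta)}$, where $\Lambda$ is differentiable. Let $y=\Lambda'(\theta)$. Then $\rho(\cA^{\ge x})$ for $x<y$, and $\rho(\cA^{\le x})$ for $x>y$, are at most $\rho e^{\theta y-\Lambda(\theta)}$.
\end{lemma}
\begin{proof}
Let $\eta>0$. For each $\eps>0$ the graphs with $X\ge(y+\eta)v$ contribute a weighted series with radius at least $\rho e^{\eps(y+\eta)-\Lambda(\theta+\eps)}$. This exceeds $\rho e^{-\Lambda(\theta)}$ for small $\eps$. The graphs with $X\le(y-\eta)v$ are treated similarly. So the remaining graphs have weighted radius $\rho e^{-\Lambda(\theta)}$, and unweighted radius at most $\rho e^{\theta y-\Lambda(\theta)+|\theta|\eta}$. Let $\eta\to0$.
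\end{proof}

\section{Proofs for results on the exact rate}\label{s.p1}

We first prove the two bounds in Theorem~\ref{t.rate}. Then we prove Theorem~\ref{t.joint} and deduce Theorem~\ref{t.rate}~(c).

\begin{proof}[Proof of Theorem~\ref{t.rate} (a)]
The idea is to attach copies to one another as well as to the original graph, and to encode economically the ways of undoing this. Take $\cB_n$ as in (P1), fix $t>0$ and let $k=\lfloor tn\rfloor$. Consider pairs $(G',U)$, where $G'$ has order $n+hk$ and is obtained by rooting bushes at the vertices of a copy $G'[U]$ of a graph in $\cB_n$. Their mass is $b_n$ times~\eqref{e.lag}.

Fix $G'$, and encode $U$ as follows. Repeatedly examine the lexicographically first childless piece of the current graph not yet examined. If it is disjoint from $U$, delete it and write $0$. Otherwise it is a childless piece of $G'[U]$; keep it and write $1$. The process ends with $G'[U]$, having written $k$ zeros and $X^\circ(G'[U])\le xn$ ones. The word determines $U$. So by (P2)
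\[ b_n\,\frac{c^kn(n+hk)^{k-1}}{k!}\le(n+1)\binom{\lfloor xn\rfloor+k}k\rho^{-n-hk}e^{o(n)}. \]
Stirling's formula gives $b_n\rho^n\le e^{-\Phi(x,-t)n+o(n)}$. Now use Lemma~\ref{l.calc} and (P1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.rate} (b)]
Take $\cB_n$ as in (P1) for the upper tail, fix $0<t<x$ and let $k=\lfloor tn\rfloor$. Count the graphs in $\cB_n$ with a chosen set of $k$ proper appearances. These are pairwise compatible, so each such object arises by attaching $k$ copies simultaneously to a graph of order $n-hk$. By (P2)
\[ b_n\binom{xn-o(n)}k\le\frac{c^k(n-hk)^k}{k!}\,\rho^{-n+hk}e^{o(n)}. \]
Thus $b_n\rho^n\le e^{-\Phi(x,t)n+o(n)}$, and we finish as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.joint}]
Call a rooted connected graph \emph{free} if it is attachable and detachable. If $J$ has a proper appearance $W$ of a free graph, then $J$ is free if and only if $J-W$ is, since adding or removing $W$ never affects membership of $\cA$.

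Let $h^*=\max_iv(H_i)$. Let $\cI$ consist of the free graphs of order at most $h^*$ with no proper appearance of a free graph. The core of $H_i$ is free, and a minimal proper appearance of a free graph in it would belong to $\cI$. So this core is in $\cI$; that is, $H_i$ is a branch. Hence a proper appearance of $H_i$ in any pinned graph can be deleted piece by piece, and lies within one branch of one bush.

By (P3) we may work with pinned graphs, giving weight $e^{\theta_i}$ to each proper appearance of $H_i$. The weighted egf is then
\begin{equation}\label{e.comp}
\sum_na_n(\theta)z^n=D(T_\theta(z)),\qquad T_\theta=ze^{F_\theta}.
\end{equation}
Here $D(y)=\sum_kD_ky^k$ counts the cores in $\cA$, and $T_\theta$ and $F_\theta=\sum_jf_jz^j$ count weighted bushes and attached branches. All coefficients are non-negative.

Write each weight as $1+(e^{\theta_i}-1)$ and expand, calling an appearance marked when the second term is chosen. The maximal marked appearances are pairwise compatible, and deleting them leaves an arbitrary bush. Summing over the marks strictly inside a copy of $H_i$ gives $\exp(\sum_jm_{ij}\theta_j)$. So, with $\varphi(z)=ze^{P_\theta(z)}$ and $\psi(y)=ye^{-Q(y)}$, we have $T_\theta=T\circ\varphi$, and by~\eqref{e.T}
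\begin{equation}\label{e.psi}
\psi(T_\theta(z))=\varphi(z).
\end{equation}

\emph{The root $z(\theta)$.} Let $r>0$ be the common radius of convergence of $T_\theta$ and $F_\theta$. Put $M=1+zF_\theta'$ and $V=T_\theta Q'(T_\theta)$. Logarithmic differentiation of~\eqref{e.psi} gives
\begin{equation}\label{e.M}
M=VM+1+zP_\theta'.
\end{equation}
Let $M^>$ and $V^>$ consist of the terms of degree greater than $h^*$. As $P_\theta$ has degree at most $h^*$, we have $M^>\ge V^>+VM^>$ coefficientwise. Since $V^>\ne0$, it follows that on $(0,r)$
\[ V<1\qquad\text{and}\qquad 1+zP_\theta'=M(1-V)\ge M^>(1-V)\ge V^>. \]
As $V^>$ is positive and increasing, $\varphi'>0$ on the closed interval $[0,r]$. Also $z\le T_\theta(z)<y^*$ on $(0,r)$, where $y^*Q'(y^*)=1$; in particular $r<\infty$.

Now $\psi'>0$ on $[0,y^*)$. If $T_\theta(r-)<y^*$, then~\eqref{e.psi} would continue $T_\theta$ analytically to $r$. But by Pringsheim's theorem a series with non-negative coefficients is singular at its radius of convergence. Hence $T_\theta(r)=y^*$ and $\varphi(r)=\psi(y^*)$.

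Taking $\theta=0$ shows that $T$ has radius $\psi(y^*)$, so $\rho\le\psi(y^*)$ by~\eqref{e.comp}. Therefore $z(\theta)\in(0,r]$ exists. It is a simple root, so it is analytic in $\theta$. By~\eqref{e.psi}, $T_\theta(z(\theta))=y_0$, where $y_0=T(\rho)$. The series $D$ converges below $y_0$, and diverges above $y_0$ if $y_0<y^*$; while if $y_0=y^*$ then $z(\theta)=r$. In both cases~\eqref{e.comp} has radius $z(\theta)$.

\emph{The coefficients.} Suppose that $\cA$ has a growth constant. We claim that
\begin{equation}\label{e.claim}
a_n(\theta)\,z(\theta)^n\ge e^{-o(n)}.
\end{equation}
Let $\ell$ be the greatest common divisor of the orders of the graphs in $\cI$, and let $p$ be one of these orders. For large $j$, $f_j>0$ if and only if $\ell\mid j$. We have $V\ge Cz^pF_\theta$ coefficientwise for some $C>0$. So~\eqref{e.M} gives $(i+j+p)f_{i+j+p}\ge Cjf_if_j$ for $j\ge i>h^*$. Thus a constant multiple of $f_{n-p}$ is eventually supermultiplicative, and Fekete's lemma gives $f_j=r^{-j}e^{o(j)}$ along multiples of $\ell$. Attaching a branch at a pin shows that
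\begin{equation}\label{e.pad}
(n+j)\,a_{n+j}(\theta)\ge a_n(\theta)f_j.
\end{equation}
If $z(\theta)=r$, then~\eqref{e.claim} follows on using~\eqref{e.pad} with one fixed large $n$ in each residue class modulo $\ell$.

Otherwise $y_0<y^*$. Let $Z^\theta_k$ be a sum of $k$ independent variables with probability generating function $w\mapsto T_\theta(z(\theta)w)/y_0$. These have exponential tails and mean $\mu_\theta$ say, and they are congruent to $1$ modulo $\ell$. By~\eqref{e.comp},
\[ a_n(\theta)z(\theta)^n=\sum_{k\le n}D_ky_0^k\,\pr(Z^\theta_k=n),\qquad\text{where } D_ky_0^k\le e^{o(k)}. \]
For $\theta=0$ the left side is $e^{o(n)}$. So for some $k=k(n)$, both $D_ky_0^k$ and $\pr(Z_k^0=n)$ are $e^{o(n)}$. Chernoff's bound forces $k\sim n/\mu_0$, and $k\equiv n\pmod\ell$.

Fix $0<\eps<1$. Given large $N$, choose $n\equiv N\pmod\ell$ with $n\sim(1-\eps)N\mu_0/\mu_\theta$, and let $k=k(n)$. By the law of large numbers there is $N'\sim(1-\eps)N$ with $\pr(Z^\theta_k=N')\ge1/(2N)$. Then $N'\equiv N\pmod\ell$ and $a_{N'}(\theta)z(\theta)^{N'}\ge e^{-o(N)}$. By~\eqref{e.pad},
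\[ a_N(\theta)z(\theta)^N\ge(z(\theta)/r)^{\eps N}e^{-o(N)}. \]
Letting $\eps\to0$ proves~\eqref{e.claim}.

Hence $n^{-1}\log\E\,e^{\theta\cdot\mathbf X(R_n)}\to\log(\rho/z(\theta))$ for every $\theta$. When such a limit is finite and differentiable everywhere, the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} gives the large deviation principle, with its Legendre transform as rate function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.rate} (c)]
Apply Theorem~\ref{t.joint} to the members of $\cH$, with all $\theta_i=\theta$. Then $P_\theta(z)=(e^\theta-1)cz^h$, so $z(\theta)=\rho e^{-s}$, where $s>-1/h$ solves $u_\alpha(s)=e^\theta$. Thus $\Lambda(\theta)=s$ has derivative $x_\alpha(s)$, and by Lemma~\ref{l.calc} its Legendre transform is $I$ on $(0,1/h)$. Lemma~\ref{l.tilt} and the continuity of $I$ give equality in (a) and (b). The G\"artner--Ellis theorem, applied to $X(R_n)$, gives the last statement.
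\end{proof}

\section{Proofs for results beyond the threshold}

The main step is a random pruning rule for bushes. For an unlabelled bush $B$ let $\mu_{z,u}(B)=z^{v(B)}u^{X^\circ(B)}/\aut B$. Given $u$ and $s$, put
\[ z=\rho e^{-s},\quad\omega=(u-1)cz^h,\quad E(t)=\alpha e^{ht},\quad F(t)=E(t-s)+\omega. \]
Writing $E^k$ and $F^k$ for iterates, we have $F^k(0)=S_k(z,u)$ and $E^k(0)=S_k(\rho,1)=\tau_k/h$.

\begin{lemma}\label{l.prune}
Let $u>1$ and $0<s\le\omega$. Suppose that a non-increasing function $f:[0,\infty)\to[0,s]$ satisfies
\begin{equation}\label{e.f}
E(t)-E(t-f(t))\ge\omega-s+f(E(t))\qquad(t\ge0).
\end{equation}
Then there is a random rule which deletes from each bush $B$ a set of its childless pieces, of expected size at most $(u-1)X^\circ(B)$, and which carries $\mu_{z,u}$ to a measure at most $\mu_{\rho,1}$.
\end{lemma}
\begin{proof}
Build a random infinite bush, making all choices independently. The children of the root have labels $0$ and the points of a Poisson process of rate $1$ on $(0,\infty)$. The children of each piece have labels $0$ and the points of such a process of rate $h$, and each is attached at a uniformly random vertex of the piece. Each piece is a copy of $H\in\cH$ with probability $1/(c\aut H)$.

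For $y>0$ define a sub-bush $B(y)$ as follows. The root passes down the number $\log(y/z)$. When $t$ is passed down, the child with label $r$ has \emph{budget} $m=t-r$, and it is kept if $m>0$. It then passes down $F^{-1}(m)$ if $m>F(0)$, and $0$ otherwise. We claim that for each finite bush $B$
\begin{equation}\label{e.law}
\int_0^\infty\pr(B(y)\cong B)\,dy=\mu_{z,u}(B).
\end{equation}

For a branch $J$, let $\pi(J)$ be the integral over $m>0$ of the probability that a piece with budget $m$ grows into $J$. If $J$ is a single piece, then $\pi(J)=F(0)/(c\aut J)=uz^h/\aut J$. Otherwise substitute $m=F(t)$, so that $dm=cz^hhe^{ht}dt$. The children kept have budgets $t=m_1>\dots>m_k>0$. The density of these budgets, together with given points of attachment, is
\[ cz^hhe^{ht}\cdot h^{k-1}e^{-ht}\cdot h^{-k}=cz^h. \]
So a copy of $H$ carrying $n_{w,J'}$ copies of the branch $J'$ at each vertex $w$ has measure
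\[ \frac{z^h}{\aut H}\prod_{w,J'}\frac{\pi(J')^{n_{w,J'}}}{n_{w,J'}!}. \]
By induction and the orbit--stabiliser theorem, $\pi(J)=z^{v(J)}u^{l}/\aut J$, where $J$ has $l$ childless pieces. The same calculation at the root, with $y=ze^t$, proves~\eqref{e.law}. Splitting the interval $(0,F(0)]$ at $s$ in this calculation shows more: under $dy\times\pr$ conditioned on $B(y)\cong B$, each childless piece has budget at most $s$ with probability $s/F(0)\le\omega/F(0)<u-1$.

Define $B'(y)$ from the same infinite bush, using $\rho$ and $E$ in place of $z$ and $F$. Then~\eqref{e.law} holds for $B'(y)$ and $\mu_{\rho,1}$. We show that the root and all pieces of $B'(y)$ are in $B(y)$, and that the numbers $t$ and $t'$ which they pass down in $B(y)$ and $B'(y)$ satisfy
\begin{equation}\label{e.inv}
t'+s-f(t')\le t\le t'+s\ \text{ if }t'>0,\qquad t\le s\ \text{ if }t'\le0.
\end{equation}
At the root $t=t'+s$. Assume~\eqref{e.inv}, and consider a child with budgets $m$ and $m'>0$. Since $m'\le t'$ and $f$ is non-increasing,
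\[ 0<m'+s-f(m')\le m\le m'+s\le m'+\omega. \]
If $m'=E(t'')$ with $t''>0$, then this and~\eqref{e.f} give $F(t''+s-f(t''))\le m\le F(t''+s)$. If $m'\le E(0)$ then $m\le F(s)$. In both cases the child satisfies~\eqref{e.inv}.

A child with $m'\le0$ has $m\le s<F(0)$ by~\eqref{e.inv}, so in $B(y)$ it is absent or childless. Hence $B'(y)$ is obtained from $B(y)$ by deleting some childless pieces with budgets at most $s$. The rule is now as follows: given $B$, sample from $dy\times\pr$ conditioned on $B(y)\cong B$, and return $B'(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.tower}]
Suppose that the premises of Lemma~\ref{l.prune} hold. Take $\cB_n$ as in (P1) for the upper tail, and apply the rule independently to all the bushes of each graph, keeping the core fixed. If $\cH$ is detachable, the result is in $\cA$. If $\cH$ is $\delta$-detachable and $u-1\le\delta/2$, then by Markov's inequality the result is in $\cD$ with probability at least $1/2$. For each core, the product of the measures $\mu_{z,u}$ is carried to at most the product of the measures $\mu_{\rho,1}$. Summing over cores and using (P2), we obtain $\frac12b_nz^nu^{xn-o(n)}\le e^{o(n)}$. So in either case
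\begin{equation}\label{e.key}
\rho(\cA^{\ge x})\ge\rho\,e^{x\log u-s}.
\end{equation}

\emph{Part (a).} Choose $x'$ with $\alpha^*<x'<\min(x,\alpha)$, so that $(\alpha-x')(\Omega-1)<x'$. Since $\tau_j\to\infty$, we can choose $\eta>0$ with
\[ (\alpha-x')\sum_{j\ge1}\frac{(1+\eta)^j}{\tau_1\cdots\tau_j}<x'. \]
Let $u=1+\eps$ and $s=x'\eps$, so that $\omega-s\sim(\alpha-x')\eps$ as $\eps\to0$. Put
\[ f(t)=(\omega-s)\sum_{j\ge1}\prod_{i=1}^j\frac{1+\eta}{hE^i(t)}. \]
For small $\eps>0$ this function is positive and decreasing, with $f(0)\le\min(s,\eta/h)$. Since $1-e^{-a}\ge a/(1+a)$ for $a\ge0$,
\[ E(t)-E(t-f(t))\ge\frac{hE(t)f(t)}{1+\eta}=\omega-s+f(E(t)). \]
So~\eqref{e.key} applies, and $x\log u-s\sim(x-x')\eps>0$.

\emph{Part (b).} Let $u=e^\theta>1$, $t_k=E^k(0)$ and $f_k=s+t_k-F^k(0)$. As a function of $s$, $f_k$ is increasing and vanishes at $\Lambda_k(\theta)$. Also
\begin{equation}\label{e.rec}
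f_0=s,\qquad f_{k+1}=E(t_k)-E(t_k-f_k)-(\omega-s).
\end{equation}
The quantity $\omega-s$ is decreasing in $s$, and vanishes at some $s_0>0$. At $s_0$ all $f_k>0$, so $\Lambda_k<s_0$. At $s=\Lambda_k$ we therefore have $f_{k+1}<0$. Thus $0=\Lambda_0<\Lambda_1<\dots<s_0$. Now fix $s=\sup_k\Lambda_k(\theta)$. Then $0<s\le\omega$ and all $f_k\ge0$.

Let $g_0=0$, and define $g_{i+1}(t)$ for $t\ge0$ by
\[ E(t)\big(1-e^{-hg_{i+1}(t)}\big)=\omega-s+g_i(E(t)). \]
Suppose that $g_i$ is non-negative and non-increasing, with $g_i(t_k)\le f_k$ for all $k$. By~\eqref{e.rec}, $g_{i+1}(t_k)$ exists and is at most $f_k$. The right side divided by $E(t)$ is non-increasing, and is less than $1$ at $t_0=0$. So $g_{i+1}$ exists everywhere and has the same properties. By induction the $g_i$ increase with $i$, and they are bounded by $f_0=s$. Their limit satisfies~\eqref{e.f}. Now~\eqref{e.key} gives (b).

\emph{Optimality.} Let $k\ge1$. The bushes with at most $k$ generations of pieces have weighted egf $ze^{S_k(z,u)}$. Let $\cA$ be a standard class with radius $\rho$ built from them. Then $\cH$ is detachable, and Lemma~\ref{l.tilt} applies with $\Lambda=\Lambda_k$.

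Put $y=\Lambda_k'(0)$. Differentiating~\eqref{e.rec} at $\theta=0$ along $s=\Lambda_k(\theta)$ gives $\dot f_0=y$, $\dot f_{j+1}=\tau_{j+1}\dot f_j-(\alpha-y)$ and $\dot f_k=0$. Hence
\[ y=(\alpha-y)\sum_{j=1}^k\frac1{\tau_1\cdots\tau_j}, \]
so $\Lambda_k'(0)$ increases to $\alpha^*$. By Lemma~\ref{l.tilt}, if $x'<\alpha^*$ then $\rho(\cA^{\ge x'})=\rho$ for large $k$. So $\alpha^*$ is best possible.

Next, $s=\Lambda_1(\theta)$ solves $\theta=hs+\log(1+s/\alpha)$, so $\Lambda_1(\theta)\sim\theta/h$ as $\theta\to\infty$. For $\alpha^*<x<1/h$, the maximum $L_k(x)$ of $\theta x-\Lambda_k(\theta)$ over $\theta\ge0$ is thus attained in a bounded interval independent of $k$, at a point where $\Lambda_k'=x$. Lemma~\ref{l.tilt} and the continuity of $L_k$ give $\rho(\cA^{\ge x})\le\rho e^{L_k(x)}$. The maxima of a decreasing sequence of continuous functions on a compact interval tend to the supremum of their limit. So $L_k(x)\to I_\infty(x)$, as required.
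\end{proof}

\section{Proofs for results under weaker hypotheses}\label{s.p3}

\begin{proof}[Proof of Theorem~\ref{t.weak}]
The proof of Theorem~\ref{t.rate}~(b) gives the rate $\Phi(x,t)$ for any $\alpha$, using only that $\cH$ is $t$-detachable. As $\partial_t\Phi(x,0)=\log(x/\alpha)>0$, this proves (b).

For (a), take $\cB_n$ as in (P1) and $p,q,t$ as in~\eqref{e.t}. Let $j=\lfloor xn\rfloor$ and $k\le\delta n$. Consider pairs $(G',S)$, where $S$ is a set of $k$ proper appearances whose deletion leaves a copy of some $G\in\cB_n$. Give the pair weight $p^k(1-p)^{X^\circ(G')-k}$. The weights for a fixed $G'$ sum to at most $1$.

By Lemma~\ref{l.lam}, $X^\circ(G')-k$ counts the proper appearances in $G$ at which no copy has been attached. Extend the proper appearances in $G$ to a family of $j$ disjoint $h$-sets. Counting all the untouched sets in this family can only lower the weight. So the total weighted mass is at least $b_n(cp)^kw_k$, where
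\[ \sum_kw_kq^k=e^{q(n-hj)}(e^{hq}-p)^j=e^{qn}(1-pe^{-hq})^j. \]
By (P2), $b_n\rho^n(\alpha p)^kw_k\le e^{o(n)}$.

After normalising, the numbers $w_kq^k$ are the law of a sum of independent variables with mean $tn+O(1)$. By the central limit theorem, some $k\le tn$ with $k=tn-o(n)$ has probability $e^{-o(n)}$. This $k$ gives the bound in (a). Taking $q=\alpha p$ with $p$ small gives the value $(\alpha-x)p+O(p^2)$, so $J^-_\delta(x)>0$.

\emph{Optimality: the parameters.} Let $\alpha,x\le1/(eh)$. In case (a) put
\[ \beta=\max\{q,\ e^{-hq}(x+q(1-hx))\},\qquad p=q/\beta,\qquad s=-q, \]
with $t$ as in~\eqref{e.t}. In case (b) put $\beta=e^{hs}(x-s(1-hx))$, which is decreasing for $s\ge0$, and $t=s/(1+hs)$. In each case start from $s=0$, where $\beta=x$ and $t=0$, and increase $|s|$ until first $\beta=\alpha$ or $t=\delta$. Then $\beta\le1/(eh)$.

Define $\sigma$ by $c\sigma^h=\beta$, and let $z=\sigma e^{-s}$, $u=u_\beta(s)$ and $y=x_\beta(s)$. Then $y\ge x$. If $y>x$, we are in case (a) with $\beta=q$, so $z=\sigma e^\beta$. Let
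\[ L=x\log u-s+\delta|\log(\alpha/\beta)|. \]
Here $\delta$ may be replaced by $t$. So in case (a) $L$ is one of the values in the definition of $J_\delta^-(x)$, and in case (b) $L=\Phi(x,t)$ by Lemma~\ref{l.calc}. It therefore suffices to construct an example in which the radius in question is at most $\rho e^L$. (In case (a) we have $x\le y<\beta$ and $q\le\delta$, so $L\le\delta+\delta\log(\alpha/x)$, which tends to $0$ with $\delta$.)

\emph{Optimality: the class.} For large $m$ let $N=\lceil my/x\rceil$ and $g=\lceil N/\sqrt{\log N}\rceil$. Let $\cA(m)$ consist of the disjoint unions of:
\begin{itemize}
\item a graph of order $m$ in $\cC^\sigma$, with $X\le ym$ in case (a) and $X\ge x(m+g)$ in case (b);
\item a cycle of order $N-m$, if $y>x$;
\item a $2$-connected graph of order $g$, from a class of mass $w$ to be chosen.
\end{itemize}
These graphs satisfy $X\le xv$ in case (a), and $X\ge xv$ in case (b). We have $\sigma e^{I_\beta(y)}=zu^y$. So by Theorem~\ref{t.rate}~(c) and the continuity of $I_\beta$, along some sequence of values of $m$ the mass of $\cA(m)$ is $wz^{-m}u^{-xN}e^{o(N)}$.

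Let $\cD(m)$ consist of the graphs obtained from $\cA(m)$ by simultaneously attaching (case (a)) or detaching (case (b)) at most $\delta(N+g)$ copies. Its egf at $\sigma$ is at most
\[ w(\sigma e^\beta)^{N-m}e^{o(N)}=wz^{N-m}e^{o(N)}. \]
Its members have order within $h\delta N+o(N)$ of $N$, so its egf at $\rho$ is at most
\[ wz^{N-m}(\rho/\sigma)^Ne^{\delta|\log(\alpha/\beta)|N+o(N)}. \]
By Lemma~\ref{l.gad} we may choose $w$ so that this bound is $e^{o(N)}$ and at most $N^{-2}$. The mass found above is then $(\rho e^L)^{-N}e^{o(N)}$. Now $\cA=\cC^\rho\cup\bigcup_m\cA(m)$ is tame, and $\cD=\cC^\rho\cup\bigcup_m\cD(m)$ has radius $\rho$. So $\cA$ is the required example.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.wild}]
Here graphs are not pinned. In a connected graph of order greater than $2h$, two appearances of order $h$ are compatible: put a pin outside both, and use Lemma~\ref{l.lam}. In a smaller graph no two are compatible.

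It follows by induction that if $G$ can be reduced to at most $h$ vertices by detaching, then so can $G-W$ for each appearance $W$. Indeed, this is trivial if $v(G)\le2h$, and otherwise deleting $W$ commutes with the first step of the reduction. So each graph in $\cE_i$ is a graph of order at most $h$ with bushes added. Since $T(\rho)<\infty$, we have $E_i(\rho,1)<\infty$.

Let $u=e^\theta$ and $\varphi(z)=ze^{(u-1)cz^h}$. Recall that $\varphi$ increases from $0$ to $\rho$ on $[0,z(\theta)]$. Let $\cE$ be any equivalence class with radius at least $\rho$; this includes the $\cE_i$, and the classes of all components of graphs in $\cA$. Marking pairwise compatible appearances with weight $u-1$ gives
\begin{equation}\label{e.E}
E(z,u)=E(\varphi(z),1)+\sum_{n\le2h}\sum_{G\in\cE_n}\big(u^{X(G)}-1-(u-1)X(G)\big)\frac{z^n}{n!},
\end{equation}
where in this formula $\cE_n$ denotes the members of $\cE$ on $[n]$. By Pringsheim's theorem both sides converge and agree for $0\le z<z(\theta)$. The final sum is non-negative, and vanishes unless $\cE$ is one of the $r$ special classes. For $\theta\ne0$ it is positive for at least one of them, as two members of $\cH$ joined at their roots show.

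So each $z_i(\theta)$ exists and is at most $z(\theta)$, and $z_*(\theta):=\min_iz_i(\theta)<z(\theta)$ for $\theta\ne0$. The final sum is $O(\theta^2)$ near $0$, so $\varphi(z_i)=\rho-O(\theta^2)$ and $\log(\rho/z_*)=\alpha\theta+O(\theta^2)$. The functions $\log z_i$ are continuous, since $X\le2v$. By comparison with $z(\theta)$, the supremum defining $I_*(x)$ is attained, at a point $\theta\ne0$ with the sign of $x-\alpha$. Also $0<I_*(x)<I(x)$.

If $z<z_*(\theta)$, then by~\eqref{e.E} there is one $\rho'<\rho$ with $E(z,u)\le E(\rho',1)$ for all the classes $\cE$ considered. Membership of $\cA$ depends only on the number $k_\cE$ of components in each class. So the weighted egf of $\cA$ is a sum of products $\prod_\cE E(z,u)^{k_\cE}/k_\cE!$, and it is at most the unweighted egf at $\rho'$, which is finite. The relevant tail class thus has radius at least $z_*(\theta)e^{\theta x}=\rho e^{I_*(x)}$.

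For the example, take each vector $(k_1,\dots,k_r)$ with large sum $K$. By Lemma~\ref{l.gad} choose $2$-connected graphs of order $g=\lceil K/\sqrt{\log K}\rceil$ with mass $e^{o(K)}\prod_ik_i!/E_i(\rho,1)^{k_i}$. Let $\cA$ consist of all graphs with $k_i$ components in $\cE_i$ for each $i$, and one further component, which is a chosen graph with bushes added. Then $\cH$ is attachable and detachable. The egf is the sum over the vectors of
\[ e^{o(K)}\,T(z)^g\prod_i\big(E_i(z,1)/E_i(\rho,1)\big)^{k_i}, \]
so its radius is $\rho$.

Let $\theta$ attain $I_*(x)$, and call $i$ active if $z_i(\theta)=z_*$. For active $i$, the weights $z_*^{v}u^X/v!$ on $\cE_i$ normalise to a probability law. As $z_*<z(\theta)$, its mean order $\mu_i$ is finite. By implicit differentiation its mean value of $X$ is $\mu_ix_i$, where $x_i=-z_i'(\theta)/z_*$. By the maximality of $\theta$, $x$ is a convex combination $\sum\lambda_ix_i$ over active $i$.

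Take $k_i=\lfloor\lambda_iN/\mu_i\rfloor$ for active $i$, and $k_i=0$ otherwise. By the law of large numbers, the graphs in $\cA$ with order $N+o(N)$ and $X=xN+o(N)$ have total mass at least
\[ z_*^{-N}u^{-xN}e^{o(N)}=(\rho e^{I_*(x)})^{-N}e^{o(N)}. \]
Since $I_*$ is convex and hence continuous, both bounds are attained.
\end{proof}

\section{Concluding remarks}\label{s.con}

For tame classes, Theorems~\ref{t.rate} and~\ref{t.tower} give the best constants for an attachable or a detachable graph, for every possible radius of convergence and every density $0<x<1/h$.

Some cases remain open. Under the weak hypotheses we have not found the best dependence on $\delta$ when $\alpha$ or $x$ exceeds $1/(eh)$. For the upper tail, a natural guess is the minimum over $\beta\ge\alpha$ of $\delta\log(\beta/\alpha)$ plus the optimal rate for detachable classes with parameter $\beta$. For classes which are not tame, we have found the best rate only when the graph is both attachable and detachable. In the other cases for such classes, the qualitative theorem of~\cite{McD} still applies.

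\end{document}
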